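\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Absolute continuity and $\alpha$-numbers: a short proof]{A short proof of the $\alpha$-number criterion for absolute continuity on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ch}{\mathbf{ch}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
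\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $\mu$ be a Radon measure on $\R$, and let $\nu$ be a doubling measure. T.~Orponen proved that a square function, built from Wasserstein distances between blow-ups of $\mu$ and $\nu$, is finite almost everywhere for the absolutely continuous part of $\mu$ and infinite almost everywhere for the singular part. This note gives a short, self-contained proof of both the dyadic and the non-dyadic form of his theorem. It uses no stopping-time trees, Haar expansions or Calder\'on--Zygmund decomposition. The same proof removes the hypothesis on atoms from the dyadic theorem, and answers a question of Orponen about non-smooth $\alpha$-numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Test functions and $\alpha$-numbers}
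Throughout, $\mu$ and $\nu$ are non-zero Radon measures on $\R$, and $\mu=\mu_a+\mu_s$ with $\mu_a\ll\nu$ and $\mu_s\perp\nu$. Integrals are written $\mu(f):=\int f\,d\mu$. Intervals are bounded and have positive length, and $B(x,r):=(x-r,x+r)$.

For an interval $I_0=[a,b)$, let $\calD(I_0)$ consist of $I_0$ and the half-open intervals obtained from it by repeated bisection, and put $\calD:=\calD([0,1))$. The left and right halves $I_-,I_+$ of $I$ are its \emph{children}. The measure $\nu$ is \emph{dyadically doubling on $I_0$} if $0<\nu(I)\le D\nu(I_\pm)$ for all $I\in\calD(I_0)$. It is \emph{globally doubling} if $\nu(B(x,2r))\le D\nu(B(x,r))$ for all $x\in\R$ and $r>0$, in which case it is dyadically doubling on every $I_0$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $D$.

A \emph{test function} is a $1$-Lipschitz function $\psi\colon\R\to\R$ vanishing outside $(0,1)$. The tent $\varphi:=\dist(\cdot,\R\setminus(0,1))$ is a test function, and every test function satisfies $|\psi|\le\varphi$. For an interval $I$, write $\psi_I:=\psi\circ T_I$, where $T_I$ is the increasing affine map with $T_I(\overline I)=[0,1]$.

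\begin{definition}[$\alpha$-numbers and smooth $\alpha$-numbers]\label{def:alpha}
For an interval $I$, set
\[
\alpha(I):=\sup_\psi\left|\frac{\mu(\psi_I)}{\mu(I)}-\frac{\nu(\psi_I)}{\nu(I)}\right|,
\qquad
\alpha_s(I):=\sup_\psi\left|\frac{\mu(\psi_I)}{\mu(\varphi_I)}-\frac{\nu(\psi_I)}{\nu(\varphi_I)}\right|,
\]
where $\psi$ ranges over test functions, and a quotient with denominator zero is read as zero.
\end{definition}

These are the Wasserstein distances $\alpha_{\mu,\nu}(I)$ and $\alpha_{s,\mu,\nu}(I)$ of \cite{Or}, with the blow-ups written out. Both are at most $2$. Countably many test functions suffice in the suprema, so $\alpha(B(x,r))$ and $\alpha_s(B(x,r))$ are Borel functions of $(x,r)$.

Two facts about tents will be used repeatedly. First, if $J\subset I$, then
\begin{equation}\label{eq:test}
\varphi_J=\frac{|I|}{|J|}\,\psi_I\quad\text{for some test function }\psi.
\end{equation}
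Second, $\varphi_J\ge 1/4$ on the middle half of $J$. Hence, for globally doubling $\nu$,
\begin{equation}\label{eq:doub}
\nu(\varphi_J)\gtrsim\nu(I)>0\quad\text{whenever }J\subset I\text{ and }|J|\ge|I|/8.
\end{equation}
For dyadically doubling $\nu$, the same holds when $I$ and $J$ are dyadic.

\subsection{Main results}
Tolsa introduced $\alpha$-numbers in \cite{To1}, and showed in \cite{To2} that their square function is finite almost everywhere for rectifiable measures. Azzam, David and Toro \cite{ADT} deduced rectifiability of doubling measures from conditions on the first powers of $\alpha$-numbers, and asked whether second powers are enough. On the line, rectifiability means absolute continuity, and this case was settled by Orponen \cite{Or}. Results in all dimensions were later obtained by Azzam, Tolsa and Toro \cite{ATT} for pointwise doubling measures, and by D\k{a}browski \cite{Da} for the quadratic Wasserstein distance. Those papers compare $\mu$ with flat measures. For a general doubling measure $\nu$, and for the dyadic square function, I know of no earlier proof other than Orponen's.

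The aim of this note is a short proof of the two forms of his result, \cite[Theorems 1.8 and 1.9]{Or}. The dyadic one comes first.

\begin{thm}\label{main}
Let $\mu,\nu$ be Borel probability measures on $[0,1)$, with $\nu$ dyadically doubling, and let
\[
\calS_\calD^2:=\sum_{I\in\calD}\alpha^2(I)\chi_I.
\]
Then
\begin{itemize}
\item[(a)] $\calS_\calD<\infty$ at $\mu_a$ almost every point;
\item[(b)] $\calS_\calD=\infty$ at $\mu_s$ almost every point.
\end{itemize}
\end{thm}

In \cite{Or}, it is also assumed that $\mu$ has no atoms at dyadic endpoints, and $\mu=\delta_0$, with $\nu$ Lebesgue measure, is offered as an obstruction to dropping this. For that pair, however, the definition gives $\alpha([0,2^{-n}))=\int\varphi\,dx=1/4$ for all $n$. So $\calS_\calD(0)=\infty$, in agreement with (b).

\begin{thm}\label{mainCont}
Let $\mu,\nu$ be Radon measures on $\R$, with $\nu$ globally doubling, and let
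\[
\calS_s^2(x):=\int_0^1\alpha_s^2(B(x,r))\,\frac{dr}{r},
\qquad
\calS^2(x):=\int_0^1\alpha^2(B(x,r))\,\frac{dr}{r}.
\]
Then
\begin{itemize}
\item[(a)] $\calS_s$ and $\calS$ are finite at $\mu_a$ almost every point;
\item[(b)] $\calS_s$ and $\calS$ are infinite at $\mu_s$ almost every point.
\end{itemize}
\end{thm}

Orponen's non-dyadic theorem is the statement about $\calS_s$. Part (a) for $\calS$ is posed as an open problem in \cite[Question 1]{Or}; here it needs no separate argument. The $A_\infty$ result of \cite{Or} also follows from the proof, see Remark \ref{rem:Ainfty}.

\subsection{Outline of the proof, and its sources}
For a dyadic interval $I$ with $\mu(I)>0$, and a child $J$ of $I$, write
\begin{equation}\label{eq:pq}
p_J:=\frac{\mu(J)}{\mu(I)},\qquad q_J:=\frac{\nu(J)}{\nu(I)},\qquad \Delta(I):=|p_J-q_J|.
\end{equation}
Both children give the same value of $\Delta(I)$.

The proof of Theorem \ref{main}(b) in \cite{Or} compares Carleson sums of $\Delta$-numbers and $\alpha$-numbers through a Whitney decomposition. It then cuts $\calD$ into stopping-time trees on which $\mu$ is doubling, and studies a Haar product in each tree. The comparison is carried out a second time for the non-dyadic theorem. Parts (a) come from an $L^2$ estimate and a Calder\'on--Zygmund decomposition. The following three steps replace all of this.

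\begin{itemize}
\item[(1)] Although $\alpha(I)$ alone does not control $\Delta(I)$, one has $\Delta(I)\lesssim\alpha(I)+\alpha(J)$ for \emph{either} child $J$ of $I$. This is seen by testing with a single tent (Section \ref{s:comparison}).
\item[(2)] One application of Cauchy--Schwarz turns square summability into absolute continuity, with no doubling required of $\mu$ (Section \ref{s:trees}). It works for any function that is repeatedly split into non-negative pieces. Splitting an indicator into two indicators gives Theorem \ref{main}(b) (Section \ref{s:dyadic}). Splitting a tent into three tents gives Theorem \ref{mainCont}(b) (Section \ref{s:nondyadic}).
\item[(3)] All the $\alpha$-numbers are dominated by uniform distances between distribution functions. The squares of these distances, weighted by $\sqrt{\mu(I)\nu(I)}$, are summed by telescoping. This gives parts (a) (Section \ref{s:a}).
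\end{itemize}

Several ingredients are classical or borrowed. Proposition \ref{prop:tree} is an elementary quantitative variant of the criteria of Kakutani \cite{Ka} and Kabanov, Liptser and Shiryaev \cite{KLS}, and the Hellinger weights $\sqrt{\mu(I)\nu(I)}$ come from the same theory. For the role of $\Delta$-numbers and related square functions in analysis, see \cite{Bu,FKP,GN}. The plan of passing from $\alpha$ to $\Delta$ is Orponen's, as is the use of the well-known shifted dyadic grids in part (a). Lemma \ref{lem:ratio} isolates a computation from \cite[Section 5]{ADT2} and \cite[Proposition 5.4]{Or}. The splitting of a tent is the standard two-scale relation for linear splines. The recursion \eqref{eq:rec} plays the role of Tolsa's bound for $\alpha$-numbers by martingale differences, as used in \cite[Section 6]{Or}. What I have not seen elsewhere is Lemma \ref{lem:delta}, the use of a tree of tents in this problem, and Proposition \ref{prop:kappa}. None of the cited results is needed in the proofs of the two theorems.

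\section{A pointwise comparison of $\alpha$-numbers and $\Delta$-numbers}\label{s:comparison}

In this section, $\mu$ and $\nu$ are as in Theorem \ref{main}.

\begin{lemma}\label{lem:delta}
If $J$ is a child of $I\in\calD$ and $\mu(J)>0$, then $\Delta(I)\lesssim\alpha(I)+\alpha(J)$.
\end{lemma}

\begin{proof}
Put $a:=\mu(\varphi_J)/\mu(J)$ and $b:=\nu(\varphi_J)/\nu(J)$. Test with $\varphi_J$, first in $J$ and then, using \eqref{eq:test}, in $I$:
\[
|a-b|\le\alpha(J),\qquad |p_Ja-q_Jb|\le2\alpha(I).
\]
Therefore
\[
b\,\Delta(I)=|p_Jb-q_Jb|\le p_J|b-a|+|p_Ja-q_Jb|\le\alpha(J)+2\alpha(I),
\]
and $b\gtrsim1$ by \eqref{eq:doub}.
\end{proof}

\section{Absolute continuity along trees of functions}\label{s:trees}

No doubling is assumed in this section.

\begin{definition}[Tree of functions]
Consider a rooted tree in which every vertex $v$ has a finite, non-empty set $\ch(v)$ of children. A \emph{tree of functions} assigns to each $v$ an interval $I_v$ and a bounded Borel function $\theta_v\ge0$ vanishing outside $I_v$, in such a way that $\nu(\theta_v)>0$,
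\[
\theta_v=\sum_{w\in\ch(v)}\theta_w,
\]
and $I_w\subset I_v$ with $|I_w|=|I_v|/2$ for all $w\in\ch(v)$.
\end{definition}

Call $v$ \emph{charged} if $\mu(\theta_v)>0$. The ancestors of a charged vertex are charged. For charged $v$ and $w\in\ch(v)$, define
\[
p_w:=\frac{\mu(\theta_w)}{\mu(\theta_v)},\qquad
q_w:=\frac{\nu(\theta_w)}{\nu(\theta_v)},\qquad
\delta(v):=\sum_{w\in\ch(v)}\frac{(p_w-q_w)^2}{q_w},
\]
and let $A(v)$ be the sum of $\delta(u)$ over the strict ancestors $u$ of $v$.

\begin{proposition}\label{prop:tree}
Let $\theta$ be the function at the root of a tree of functions. Let $E\subset\R$ be a Borel set, and suppose that $A(v)\le M<\infty$ for every charged $v$ with $I_v\cap E\ne\emptyset$. Then
\[
\mu(\theta\chi_E)^2\le e^M\,\frac{\mu(\theta)^2}{\nu(\theta)}\,\nu(\theta\chi_E).
\]
\end{proposition}

\begin{proof}
Let $\calT_n$ be the set of charged vertices of generation $n$, and put
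\[
Z_n:=\sum_{v\in\calT_n}e^{-A(v)}\frac{\mu(\theta_v)^2}{\nu(\theta_v)}.
\]
For charged $v$, the numbers $p_w$ and the numbers $q_w$ both sum to one over $\ch(v)$. Hence $\sum_w p_w^2/q_w=1+\delta(v)\le e^{\delta(v)}$, that is,
\[
\sum_{w\in\ch(v)}\frac{\mu(\theta_w)^2}{\nu(\theta_w)}\le e^{\delta(v)}\frac{\mu(\theta_v)^2}{\nu(\theta_v)}.
\]
Since $A(w)=A(v)+\delta(v)$, it follows that $Z_{n+1}\le Z_n\le Z_0=\mu(\theta)^2/\nu(\theta)$.

Let $K\subset E$ be compact, and let $\calK_n:=\{v\in\calT_n:I_v\cap K\neq\emptyset\}$. The intervals $I_v$ with $v\in\calK_n$ lie in the closed $2^{-n}\ell$-neighbourhood $K_n$ of $K$, where $\ell$ is the length of the root interval. The functions of generation $n$ add up to $\theta$, so Cauchy--Schwarz gives
\[
\mu(\theta\chi_K)^2\le\Big(\sum_{v\in\calK_n}\mu(\theta_v)\Big)^2
\le Z_n\sum_{v\in\calK_n}e^{A(v)}\nu(\theta_v)
\le Z_0\,e^M\,\nu(\theta\chi_{K_n}).
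\]
As $n\to\infty$, the last factor tends to $\nu(\theta\chi_K)\le\nu(\theta\chi_E)$. Now take the supremum over $K$, using the inner regularity of $\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}\label{s:dyadic}

The indicators $\theta_I:=\chi_I$, $I\in\calD$, form a tree of functions, and $\delta(I)\le2D\Delta^2(I)$ because $q_{I_\pm}\ge1/D$. Suppose that $\mu(I)>0$ and $x\in I$, and let $[0,1)=I_0\supset\dots\supset I_n=I$ be the dyadic intervals containing $I$. By Lemma \ref{lem:delta},
\[
A(I)\lesssim\sum_{k=0}^{n-1}\big(\alpha^2(I_k)+\alpha^2(I_{k+1})\big)\le2\calS_\calD^2(x).
\]
Proposition \ref{prop:tree} therefore yields, for every $m\ge0$,
\begin{equation}\label{eq:dyadicQuant}
\mu(E)^2\le e^{Cm}\nu(E)\quad\text{for all Borel sets }E\subset\{x\in[0,1):\calS_\calD^2(x)\le m\}.
\end{equation}
Let $N\subset[0,1)$ be a $\nu$-null Borel set carrying $\mu_s$. By \eqref{eq:dyadicQuant}, $\mu(N\cap\{\calS_\calD^2\le m\})=0$ for $m=1,2,\dots$. Hence $\mu_s(\{\calS_\calD<\infty\})=0$. \qed

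\section{The non-dyadic square functions}\label{s:nondyadic}

In this section, $\nu$ is globally doubling.

\subsection{Changing the normalisation}

\begin{lemma}\label{lem:ratio}
Let $a,b>0$ and $L(f):=\mu(f)/a-\nu(f)/b$. Let $g,h$ be bounded, compactly supported Borel functions with $|g|\le h$ and $\mu(h),\nu(h)>0$. Then
\[
\left|\frac{\mu(g)}{\mu(h)}-\frac{\nu(g)}{\nu(h)}\right|\le\frac{b}{\nu(h)}\big(|L(g)|+|L(h)|\big).
\]
\end{lemma}

\begin{proof}
Let $t:=\mu(g)/\mu(h)$. Then $|t|\le1$, and $L(g)-tL(h)=(t\nu(h)-\nu(g))/b$. Multiply by $b/\nu(h)$.
\end{proof}

For example, if $B$ is a ball centred on $\spt\mu$, take $a=\mu(B)$, $b=\nu(B)$, $g=\psi_B$ and $h=\varphi_B$. Together with \eqref{eq:doub}, the lemma gives $\alpha_s(B)\lesssim\alpha(B)$. Thus $\calS_s\lesssim\calS$ on $\spt\mu$, and Theorem \ref{mainCont}(b) only has to be proved for $\calS_s$.

\subsection{Proof of Theorem \ref{mainCont}(b)}
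For an open interval $I$, let $I^1,I^2,I^3$ be its open left, middle and right halves, and let $(\gamma_1,\gamma_2,\gamma_3):=(\tfrac12,1,\tfrac12)$. Then
\begin{equation}\label{eq:tent}
\varphi_I=\gamma_1\varphi_{I^1}+\gamma_2\varphi_{I^2}+\gamma_3\varphi_{I^3}.
\end{equation}
Indeed, both sides vanish outside $I$, are affine on each quarter of $I$, and take the values $0,\frac14,\frac12,\frac14,0$ at the endpoints of the quarters.

Fix an open interval $R$. Iterating \eqref{eq:tent} produces a tree of functions with $\varphi_R$ at the root. Its vertices are the finite words $v=j_1\cdots j_n$ in the letters $1,2,3$, and
\[
I_\emptyset:=R,\qquad I_{vj}:=(I_v)^j,\qquad \theta_v:=\gamma_{j_1}\cdots\gamma_{j_n}\,\varphi_{I_v}.
\]
Different words count as different vertices, even if they have the same interval.

Let $v$ be charged, and let $x\in I_v$ and $|I_v|\le r\le2|I_v|$. The ball $B:=B(x,r)$ contains $I_v$, so $\mu(\varphi_B)>0$; also $|B|\le4|I_v|$. Given a child $w=vj$, apply Lemma \ref{lem:ratio} with
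\[
a=\mu(\varphi_B),\qquad b=\nu(\varphi_B),\qquad g=\gamma_j\varphi_{I_w},\qquad h=\varphi_{I_v}.
\]
By \eqref{eq:test}, $|L(g)|\le8\alpha_s(B)$ and $|L(h)|\le4\alpha_s(B)$. By \eqref{eq:doub}, $b/\nu(h)\lesssim1$. Hence $|p_w-q_w|\lesssim\alpha_s(B)$. Since \eqref{eq:doub} also gives $q_w\gtrsim1$, we get $\delta(v)\lesssim\alpha_s^2(B(x,r))$. Averaging over $r$,
\[
\delta(v)\lesssim\int_{|I_v|}^{2|I_v|}\alpha_s^2(B(x,r))\,\frac{dr}{r}.
\]
The same bound holds, with the same $x$, for every ancestor of $v$, and the ranges of integration do not overlap. Consequently,
\[
A(v)\lesssim\int_0^{2|R|}\alpha_s^2(B(x,r))\,\frac{dr}{r}=:G_R(x),\qquad x\in I_v.
\]
By Proposition \ref{prop:tree}, every Borel set $E\subset R\cap\{G_R\le m\}$ satisfies
\begin{equation}\label{eq:contQuant}
\mu(\varphi_R\chi_E)^2\le e^{Cm}\,\frac{\mu(\varphi_R)^2}{\nu(\varphi_R)}\,\nu(\varphi_R\chi_E).
\end{equation}

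Now take $|R|=1/2$, so that $G_R=\calS_s^2$, and let $N$ be a $\nu$-null Borel set carrying $\mu_s$. Since $\varphi_R>0$ on $R$, \eqref{eq:contQuant} shows that $\mu(N\cap R\cap\{\calS_s^2\le m\})=0$ for all $m$. Countably many such intervals $R$ cover $\R$, so $\mu_s(\{\calS_s<\infty\})=0$. \qed

\begin{remark}\label{rem:Ainfty}
The same estimates give the $A_\infty$ result \cite[Theorem 1.12]{Or}. Suppose that $\mu$ and $\nu$ are both dyadically doubling, and that $\sum_{I\subset J}\alpha^2(I)\mu(I)\le C_0\mu(J)$ for all $J\in\calD$. By Chebyshev's inequality, $\sum_{I\subset J}\alpha^2(I)\chi_I\le4C_0$ outside a set of $\mu$-measure at most $\mu(J)/4$. Applying \eqref{eq:dyadicQuant} to the normalised blow-ups of $\mu|_J$ and $\nu|_J$ gives
\begin{equation}\label{eq:Ainfty}
\frac{\mu(E)}{\mu(J)}\le\frac14+C_1\left(\frac{\nu(E)}{\nu(J)}\right)^{1/2}\quad\text{for Borel sets }E\subset J,
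\end{equation}
with $C_1$ independent of $J$. So $\mu(E)\le\mu(J)/2$ whenever $\nu(E)\le\nu(J)/(4C_1)^2$. For doubling measures, this is one of the standard forms of the $A_\infty$ condition.

Suppose instead that both measures are globally doubling, and that
\[
\int_{B(x,2r)}\int_0^{2r}\alpha^2(B(y,t))\,\frac{dt}{t}\,d\mu(y)\le C_0\,\mu(B(x,r)),\qquad x\in\R,\ r>0.
\]
Let $J=B(x,r)$ and $R=B(x,2r)$. The hypothesis at radius $4r$, the bound $\alpha_s\lesssim\alpha$, and the doubling of $\mu$ give $\int_JG_R\,d\mu\le C_2\mu(J)$. Since $\varphi_R\ge1/4$ on $J$, Chebyshev's inequality and \eqref{eq:contQuant} again yield \eqref{eq:Ainfty}.
\end{remark}

\section{Parts (a) of the two theorems}\label{s:a}

\subsection{A telescoping sum}
Let $\nu$ be dyadically doubling on an interval $I_0$. For $I\in\calD(I_0)$ with $\mu(I)>0$, define
\[
F_I(t):=\frac{\mu(I\cap(-\infty,t])}{\mu(I)}-\frac{\nu(I\cap(-\infty,t])}{\nu(I)},
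\qquad
\kappa(I):=\sup_{t\in\R}|F_I(t)|\le1.
\]
Thus $\kappa(I)$ is the Kolmogorov distance between the normalised restrictions of $\mu$ and $\nu$ to $I$. If $\mu(I)=0$, put $\kappa(I):=0$. Finally, write $H(I):=\sqrt{\mu(I)\nu(I)}$.

\begin{proposition}\label{prop:kappa}
One has $\sum_{I\in\calD(I_0)}\kappa^2(I)H(I)\lesssim H(I_0)$.
\end{proposition}

\begin{proof}
Fix $I$ with $\mu(I)>0$. Below, $J$ ranges over the two children of $I$, and the notation is that of \eqref{eq:pq}. Note that $H(J)=\sqrt{p_Jq_J}\,H(I)$. Since
\[
2\Delta^2(I)=\sum_J(p_J-q_J)^2\le4\sum_J(\sqrt{p_J}-\sqrt{q_J})^2=8\Big(1-\sum_J\sqrt{p_Jq_J}\Big),
\]
we have
\begin{equation}\label{eq:hell}
\Delta^2(I)H(I)\le4\Big(H(I)-\sum_JH(J)\Big).
\end{equation}

The second ingredient is the recursion
\begin{equation}\label{eq:rec}
\kappa(I)\le\Delta(I)+\max_J\big(\min\{p_J,q_J\}\,\kappa(J)\big).
\end{equation}
To prove it, note that $F_I$ vanishes outside $I$, and let $t\in J$. Put $P:=J\cap(-\infty,t]$ if $J=I_-$, and $P:=J\cap(t,\infty)$ if $J=I_+$. Let $a:=\mu(P)/\mu(J)$ and $b:=\nu(P)/\nu(J)$, taking $a:=b$ if $\mu(J)=0$. Then $a,b\in[0,1]$ and $|a-b|\le\kappa(J)$, and \eqref{eq:rec} follows from
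\[
|F_I(t)|=|p_Ja-q_Jb|\le|p_J-q_J|+\min\{p_J,q_J\}\,|a-b|.
\]

Let $s:=\sqrt{1-1/D}\in(0,1)$. Doubling gives $q_J\le s^2$, so $\min\{p_J,q_J\}^2\le s^2\sqrt{p_Jq_J}$. Square \eqref{eq:rec} using $(x+y)^2\le x^2/(1-s)+y^2/s$, multiply by $H(I)$, and insert \eqref{eq:hell}:
\[
\kappa^2(I)H(I)\le\frac{4}{1-s}\Big(H(I)-\sum_JH(J)\Big)+s\sum_J\kappa^2(J)H(J).
\]
This also holds if $\mu(I)=0$, since all terms then vanish. Let $h_n$ and $k_n$ be the sums of $H(I)$ and of $\kappa^2(I)H(I)$, respectively, over the $n$-th generation of $\calD(I_0)$. Then
\[
k_n\le\frac{4}{1-s}(h_n-h_{n+1})+s\,k_{n+1}.
\]
Moreover $k_n\le h_n\le h_0$, by $\kappa\le1$ and \eqref{eq:hell}. Summing over $0\le n\le m$ gives
\[
(1-s)\sum_{n=0}^mk_n\le\frac{4h_0}{1-s}+s\,k_{m+1}\lesssim h_0,
\]
and it remains to let $m\to\infty$.
\end{proof}

\begin{cor}\label{cor:kappa}
The function $\sum_{I\in\calD(I_0)}\kappa^2(I)\chi_I$ is finite $\mu_a$ almost everywhere.
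\end{cor}

\begin{proof}
By the proposition, $\sum_I\kappa^2(I)\sqrt{\mu(I)/\nu(I)}\,\chi_I$ has finite $\nu$-integral, so it is finite $\mu_a$ almost everywhere. For $\epsilon>0$, the maximal intervals $I\in\calD(I_0)$ with $\mu(I)<\epsilon\nu(I)$ are disjoint, so their union has $\mu$-measure at most $\epsilon\nu(I_0)$. Hence $\inf_{I\ni x}\mu(I)/\nu(I)>0$ for $\mu$ almost every $x\in I_0$, and the square roots may be dropped.
\end{proof}

\subsection{Bounding the square functions}
Let $I\in\calD(I_0)$ with $\mu(I)>0$, and put $L(f):=\mu(f)/\mu(I)-\nu(f)/\nu(I)$. For every interval $B\subset I$ and every test function $\psi$,
\begin{equation}\label{eq:BV}
|L(\psi_B)|\le\kappa(I)\qquad\text{and}\qquad|L(\chi_B)|\le2\kappa(I).
\end{equation}
For the first bound, write $\psi_B(y)=-\int_y^\infty(\psi_B)'(t)\,dt$ for $y\in I$. Fubini's theorem gives $L(\psi_B)=-\int(\psi_B)'F_I\,dt$, and $\int|(\psi_B)'|\,dt\le1$. For the second, $L(\chi_B)$ is the difference of two numbers, each of which is a value or a left limit of $F_I$.

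\begin{proof}[Proof of Theorem \ref{main}(a)]
Taking $B=I$ in \eqref{eq:BV} shows that $\alpha(I)\le\kappa(I)$ whenever $\mu(I)>0$. The dyadic intervals with $\mu(I)=0$ cover a $\mu$-null set, so Corollary \ref{cor:kappa} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainCont}(a)]
For $n\ge0$, the grids $2^{-n}\Z$ and $\frac13+2^{-n}\Z$ each divide $\R$ into half-open intervals of length $2^{-n}$. Let $I_n(x)$ and $I_n'(x)$ be the ones containing $x$. Corollary \ref{cor:kappa}, applied to all the intervals $[k,k+1)$ and $[k+\frac13,k+\frac43)$ with $k\in\Z$, gives
\begin{equation}\label{eq:twoGrids}
\sum_{n\ge0}\big(\kappa^2(I_n(x))+\kappa^2(I_n'(x))\big)<\infty\quad\text{for $\mu_a$ almost every }x.
\end{equation}

Let $B=B(x,r)$, where $x\in\spt\mu$ and $2^{-n-4}<r\le2^{-n-3}$. The two grids are at distance $2^{-n}/3>|B|$ from each other, so $B$ misses one of them. Thus $B\subset I$ for some $I\in\{I_n(x),I_n'(x)\}$, and $|B|\ge|I|/8$. Apply Lemma \ref{lem:ratio} with $a=\mu(I)$, $b=\nu(I)$ and $g=\psi_B$, once for $h=\chi_B$ and once for $h=\varphi_B$. By \eqref{eq:BV} and \eqref{eq:doub},
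\[
\alpha(B)+\alpha_s(B)\lesssim\kappa(I).
\]
So the contribution of the radii $r\le1/8$ to $\calS^2(x)+\calS_s^2(x)$ is at most a constant times the series in \eqref{eq:twoGrids}. The remaining radii contribute a bounded amount, because $\alpha,\alpha_s\le2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADT} J. Azzam, G. David and T. Toro, \emph{Wasserstein distance and the rectifiability of doubling measures: part I}, Math. Ann. \textbf{364} (2016), 151--224.

\bibitem{ADT2} J. Azzam, G. David and T. Toro, \emph{Wasserstein distance and the rectifiability of doubling measures: part II}, Math. Z. \textbf{286} (2017), 861--891.

\bibitem{ATT} J. Azzam, X. Tolsa and T. Toro, \emph{Characterization of rectifiable measures in terms of $\alpha$-numbers}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7991--8037.

\bibitem{Bu} S. M. Buckley, \emph{Summation conditions on weights}, Michigan Math. J. \textbf{40} (1993), 153--170.

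\bibitem{Da} D. D\k{a}browski, \emph{Necessary condition for rectifiability involving Wasserstein distance $W_2$}, arXiv:1904.11000; \emph{Sufficient condition for rectifiability involving Wasserstein distance $W_2$}, arXiv:1904.11004.

\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. (2) \textbf{134} (1991), 65--124.

\bibitem{GN} M. J. Gonz\'alez and A. Nicolau, \emph{Multiplicative square functions}, Rev. Mat. Iberoamericana \textbf{20} (2004), 673--736.

\bibitem{KLS} Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev, \emph{On the question of absolute continuity and singularity of probability measures}, Math. USSR-Sb. \textbf{33} (1977), 203--221.

\bibitem{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{Or} T. Orponen, \emph{Absolute continuity and $\alpha$-numbers on the real line}, Anal. PDE \textbf{12} (2019), 969--996. References in the text are to the version arXiv:1703.02935.

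\bibitem{To1} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009), 393--426.

\bibitem{To2} X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: part I}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3643--3665.

\end{thebibliography}

\end{document}
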